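\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}

\title{Level Sets, Threshold Amplitudes and Exponentiation to All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines the large $n$ structure of the amplitude for a $\phi^4$ field to create $n$ particles at rest. The $k$-loop correction to this amplitude exceeds the tree term by a factor of order $(\lambda n^2)^k$. Libanov, Rubakov, Son and Troitsky conjectured in 1994 that the corrections nevertheless combine into a semi-classical factor $\exp(F(\lambda n)/\lambda)$, and they verified this for the highest power of $n$ at each loop order. We prove the conjecture at threshold, to all orders of dimensionally regularized perturbation theory, in both the symmetric and the broken phase: the $k$-loop term of the {\it logarithm} of the amplitude is $c_kn^{k+1}+O(n^{k+\epsilon})$. We also prove the conjectured universality of $F$ for local operators.

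The proof takes the displacement of the level sets of the field as a new variable. Its cumulants have finite limits at the pole of the tree-level generating function, and these limits give the coefficients $c_k$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the loop expansion
$$
A_n=A_n^{\rm tree}\left(1+\lambda B_1(n)+\lambda^2B_2(n)+\cdots\right)
$$
of the amplitude for one virtual quantum of a scalar field with quartic self-interaction to produce $n$ real quanta at rest.

The tree term is $n!$ times an exponential in $n$, and $B_k(n)$ grows like $n^{2k}$. So however weak the coupling, no truncation of this series describes the production of many particles. The standard response is the {\it exponentiation conjecture} of Libanov, Rubakov, Son and Troitsky \cite{LRST}. At threshold it says that
\begin{equation}\label{conj}
A_n\approx A_n^{\rm tree}\exp\left(F(\lambda n)/\lambda\right)\qquad\text{as }\lambda\to0\text{ with }\lambda n\text{ fixed}.
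\end{equation}
Together with the companion conjecture that $F$ does not depend on the operator which creates the particles, it underlies the semi-classical theory of multiparticle production \cite{Son,DFL} and the discussion of ``Higgsplosion'' \cite{KS}. In perturbation theory (\ref{conj}) is an assertion about cancellations. The coefficient of $\lambda^k$ in $\log(A_n/A_n^{\rm tree})$ is a sum of terms of size $n^{2k}$, and it must collapse to size $n^{k+1}$.

We will prove that these cancellations take place for every $k$. The generating function of the tree amplitudes is rational, and each further loop strengthens its singularity by two orders. We will see that this growth comes entirely from fluctuations in the {\it position} of the pole. When the displacement of the level sets of the field is used as the unknown, the singularities no longer grow with the loop order, and the amplitude becomes an exponential moment of that displacement.

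\subsection{Threshold Amplitudes}\label{model}
Let $(\tau,\mathbf x)$ be Euclidean coordinates in dimension $d=1+s$, and consider the action
\begin{equation}\label{action}
\frac1\lambda\int\Big(\tfrac12(\partial\phi)^2+U(\phi)\Big),\qquad U=V+W .
\end{equation}
We treat the two phases together and label them by an integer $p$:
$$
V=\tfrac12\phi^2(1+\phi^2)\quad(\text{symmetric},\ p=2),\qquad
V=\tfrac12\phi^2(1+\phi)^2\quad(\text{broken},\ p=1).
$$
The counterterm $W=\sum_{i=1}^4W_i\phi^i$ is even if $p=2$. Each $W_i$ is a formal power series in $\lambda$, without constant term, whose coefficients are meromorphic in $d\in\mathbb C$. The series $W_3$ and $W_4$ are arbitrary, so any renormalization of the coupling is allowed. The series $W_1$ and $W_2$ are fixed by requiring that the field have vacuum expectation $0$ and pole mass $1$; see (\ref{onshell}).

Put $z=e^\tau$. For a polynomial $\mathcal O$ in $\phi$ and its derivatives, let $\la\mathcal O\ra$ be the sum of the connected Feynman graphs with one insertion of $\mathcal O$ and any number of amputated external legs, each carrying the on-shell wave $pz$. The graphs are dimensionally regularized; Section \ref{background} gives the precise definitions. Write
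$$
\la\mathcal O\ra=\sum_na_n(\mathcal O)z^n .
$$
Then $A_n=n!\,p^{-n}\lambda^{(n-1)/2}a_n(\phi)$. We omit the wave function factor $Z^{n/2}$, which adds to $\log A_n$ only a term linear in $n$.

\subsection{The Tree-Level Generating Function}
Brown \cite{Brown} observed that at tree level $\la\phi\ra$ solves the classical field equation. In our normalization it is
\begin{equation}\label{brown}
\phi_0=\frac{pz}{1-z^p},\qquad \phi_0'^{\,2}=2V(\phi_0),\qquad V''(\phi_0)=1+\frac{6p^2z^p}{(1-z^p)^2},
\end{equation}
where the prime denotes $\partial_\tau=z\partial_z$. Thus $a_n^{\rm tree}(\phi)=p$ for $n\equiv1\pmod p$.

\subsection{Statement of Results}
An estimate containing $\epsilon$ will always have the following meaning. For every $\epsilon>0$ and every order in $\lambda$ there are a number $\delta>0$ and a closed discrete set $\Sigma\subset\mathbb C$, both independent of $n$, such that all terms are holomorphic on $\{\Re d<4+\delta\}\setminus\Sigma$ and the estimate is uniform on compact subsets of this domain.

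\subsubsection{Background for the First Main Result}
The one-loop term was computed by Voloshin \cite{Vol} and, in the broken phase, by Smith \cite{Smith}. By extracting the strongest singularity of each graph, the authors of \cite{LRST} found that
\begin{equation}\label{leading}
B_k(n)=\frac{(c_1n^2)^k}{k!}\big(1+O(1/n)\big).
\end{equation}
This bounds the $k$-th coefficient of the logarithm by $O(n^{2k-1})$, which falls short of (\ref{conj}) for every $k\geq3$. Many further orders have been checked for the anharmonic oscillator \cite{JS}. In field theory, the survey in \cite[Section 1]{DFL} records confirmations only for the tree term and the term $c_1(\lambda n)^2$ of the exponent, and we know of no later improvement.

\subsubsection{Statement of the First Main Result}
\begin{thm}\label{main}
In either phase there are functions $c_k(d)$, $k\geq1$, independent of the counterterms, such that
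\begin{equation}\label{mainest}
[\lambda^k]\,\log\frac{A_n}{A_n^{\rm tree}}=c_k(d)\,n^{k+1}+O(n^{k+\epsilon})
\end{equation}
as $n\to\infty$ with $n\equiv1\pmod p$.
\end{thm}

Thus, at fixed $g=\lambda n$, the series $\lambda\log(A_n/A_n^{\rm tree})$ converges coefficient by coefficient to
$$
F(g)=\sum_{k\geq1}c_kg^{k+1}.
$$
Cauchy's formula on a small circle about $d=4$ transfers the estimate to the physical dimension.

\begin{cor}\label{four}
The estimate (\ref{mainest}) holds for each Laurent coefficient at $d=4$. In particular, whenever the counterterms make the amplitudes finite at $d=4$, the $c_k$ are regular there and (\ref{mainest}) holds for the renormalized four-dimensional amplitudes.
\end{cor}

\subsubsection{Background for the Second Main Result}
Libanov, Son and Troitsky \cite{LST} conjectured that the exponent is the same for all operators that create a few particles. They checked the analogue of (\ref{leading}) for $\phi^2$ and for certain processes with two virtual quanta. Son's method \cite{Son} takes this universality as an assumption.

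\subsubsection{Statement of the Second Main Result}
\begin{thm}\label{univ}
Let $\mathcal O$ be a monomial in $\phi$ and its derivatives, with spatial indices contracted. Suppose that it contains $N\geq1$ fields and $\Delta-N$ derivatives. Then, with the same series $F$,
\begin{equation}\label{univest}
[\lambda^k]\left(e^{-F(\lambda n)/\lambda}\,a_n(\mathcal O)\right)=O(n^{\Delta-1+k+\epsilon})
\end{equation}
as $n\to\infty$ with $n\equiv N\pmod p$. If $\mathcal O$ has no spatial derivatives, then (\ref{mainest}) holds with $a_n(\mathcal O)/a_n^{\rm tree}(\mathcal O)$ in place of $A_n/A_n^{\rm tree}$.
\end{thm}

\begin{remark}
These theorems concern each order of perturbation theory at threshold. We make no claim about the convergence of $F$, about non-perturbative amplitudes, or about the version of the conjecture in which the final particles have kinetic energy. We neither use nor prove the cancellation of the poles at $d=4$.
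\end{remark}

\subsection{Outline}
Section \ref{background} defines the Feynman integrals, states a power counting theorem for their generating functions, and introduces the level-set field. Theorems \ref{main} and \ref{univ} are proved in Section \ref{proofs}. Section \ref{applications} recovers the known values of $c_1$ and discusses related work. The power counting theorem is proved in Appendix \ref{appendix}, which is independent of Sections \ref{diagrams}--\ref{applications}.

\section{Background on Feynman Integrals at Threshold}\label{background}

\subsection{Graph Series}\label{graphs}
Let $\Gamma$ be a finite connected graph with a root $v_0$. Each edge carries a momentum $q_e=(\nu_e,\kk_e)$. At each vertex $v\neq v_0$ a momentum $(m_v,\mathbf 0)$ with $m_v\in\mathbb Z$ enters, and the total leaves at the root.

The symbol of $P=(1-\partial^2)^{-1}$ on $e^{\nu\tau+i\kk\cdot\mathbf x}$ is $(1-\nu^2+\kk^2)^{-1}$. Feynman's prescription is to take $\nu$ real and to give the squared mass a small negative imaginary part. There are no external spatial momenta, so the Schwinger representation is unchanged if we rotate all spatial loop momenta by $e^{-3\pi i/8}$. The loop measure becomes $-ie^{-3\pi is/8}(2\pi)^{-d}d\nu\,d^s\kk$, the symbol becomes $-1/D$ with
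$$
D(q)=\nu^2+e^{i\pi/4}\kk^2-1,
$$
and the imaginary part of the mass is no longer needed. We take this rotated form as the definition.

A function of the Gram matrix $X$ of $L$ spatial loop momenta is integrated by the usual formula \cite{Collins,Etingof},
\begin{equation}\label{gram}
\frac{\pi^{sL/2}}{\Gamma_L(s/2)}\int_{X>0}f(X)\,(\det X)^{(s-L-1)/2}\,dX,
\end{equation}
where $\Gamma_L$ is the multivariate gamma function. This integral obeys the ordinary rules for linear substitutions, iterated integration and Gaussian integration.

On a {\it bridge} (an edge whose removal disconnects $\Gamma$) we have $\kk_e=0$ and $\nu_e\in\mathbb Z$. If $\nu_e=\pm1$ we replace its factor $1/D$ by $0$; this amputates the external legs. On every other edge we use the ultraviolet regulator
\begin{equation}\label{split}
\frac1D\ \longrightarrow\ \int_0^1\alpha^{b_e}e^{-\alpha D}d\alpha+\frac{e^{-D}}D,
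\end{equation}
as in analytic regularization \cite{Speer}. The right side equals $1/D$ at $b_e=0$, and is $O(|D|^{-1-\Re b_e})$ for large $D$. On such an edge
\begin{equation}\label{lower}
\sqrt2\,|D(q_e)|\geq\kk_e^2\geq\det X/({\rm tr}\,X)^{L-1}.
\end{equation}
Fix a numerator which is a monomial in the $\nu_e$ and $\kk_e\cdot\kk_f$, of degree $n_e$ in $q_e$. By (\ref{lower}) the integral over the loop momenta converges, with a bound polynomial in $m$, when $\Re s$ is large and the $\Re b_e$ are larger still. We define $I(m)$ by meromorphic continuation in $(b,s)$ to $b=0$.

Let $\cR$ be the ring of rational functions of $z$ whose finite poles lie at $0$ or on the unit circle. For $g\in\cR$, let $g[m]$ be its Laurent coefficients at $0$, and let $\ord g$ be its order of vanishing at $z=1$, which is negative at a pole. Given vertex functions $g_v\in\cR$, the {\it graph series} of these data is
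\begin{equation}\label{series}
J(z)=g_{v_0}(z)\sum_mI(m)\prod_{v\neq v_0}g_v[m_v]z^{m_v}.
\end{equation}
Each power of $z$ receives finitely many terms. By a {\it wide sector} we mean a set $\{0<|\tau|<\rho_0,\ |\arg(-\tau)|<\pi/2+\beta_0\}$ with $0<\rho_0<1/2$ and $0<\beta_0<\pi/2$.

\begin{thm}\label{power}
The continuation defining $I(m)$ exists, and is holomorphic near $b=0$ for $d$ outside a closed discrete set independent of $m$. For such $d$ the following hold, locally uniformly in $d$ and on domains independent of $d$.
\begin{enumerate}
\item[(i)] $J$ converges for $0<|z|<1$. It continues analytically across each point of the unit circle that is not a pole of some $g_v$.
\item[(ii)] $J(e^\tau)$ continues to a wide sector, where it is $O\big(|\tau|^{\omega}\,|\log|\tau||^{E}\big)$. Here $E$ is the number of edges and $\omega$ is the least real part of
\begin{equation}\label{omega}
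\omega_T=\sum_{v\in T}\ord g_v+\sum_{e\in T}(2-n_e)-d\,L(T),
\end{equation}
as $T$ runs over the connected subgraphs containing the root, including the root alone. $L(T)$ is the number of loops of $T$.
\end{enumerate}
\end{thm}

We will use three rules of calculation.
\begin{enumerate}
\item[(R1)] On a set of edges containing no cycle we may put $b_e=0$ from the start, since the loop momenta can be chosen on the other edges. Identities between rational functions may therefore be applied to such edges. In particular, an edge which is neither a bridge nor a self-loop may be contracted if the numerator cancels its propagator.
\item[(R2)] A self-loop whose propagator is cancelled gives zero. Indeed, $D$ times (\ref{split}) is $b\int_0^1\alpha^{b-1}e^{-\alpha D}d\alpha$. Gaussian integration leaves terms $b\int_0^1\alpha^{b-1-j-d/2}e^\alpha d\alpha$ with $j\in\mathbb Z$, and these vanish at $b=0$ for generic $d$.
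\item[(R3)] The integral factorizes at a cut vertex if the numerator does.
\end{enumerate}

\subsection{Diagrams and the Schwinger--Dyson Identity}\label{diagrams}
A {\it diagram} $Y$ is a rooted connected graph with vertex functions in $\cR$, which may also have {\it legs} at its vertices. Each leg carries a derivative of $\phi$ of some order $\geq0$, and all spatial indices are contracted. It represents a polynomial functional of $\phi$, in which each edge is a derivative of $P$ and each vertex except the root is integrated.

We define $\la Y\ra$ by completing $Y$ in all possible ways under the Feynman rules of (\ref{action}). Lines are $\lambda P$, vertices come from $-\lambda^{-1}(U-\phi^2/2)$, any leg may be replaced by $pz$, and vacuum components are omitted. Each completed graph is evaluated by (\ref{series}). For a diagram with one vertex and no edges this is the expectation of Section \ref{model}. The conditions which determine $W_1$ and $W_2$, order by order, are
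\begin{equation}\label{onshell}
\la U'(\phi)-\phi\ra=O(z^2).
\end{equation}

Put $\eta=\phi-\phi_0$. Then $\la\eta\ra$ is both $O(\lambda)$ and $O(z^2)$. A connected piece of a completion which is attached to $i$ legs carries at least $i-1$ powers of $\lambda$. Hence a diagram with $i$ legs $\eta$ has expectation $O(\lambda^{i/2})$. We may therefore substitute into any leg a {\it local expression}, by which we mean a formal power series in $\eta$ and its derivatives, with coefficients in $\cR$ and finitely many terms of each degree. By (R3), the joint cumulant of $j$ local expressions at the root is the sum of the completions that connect all $j$ of them. Therefore
\begin{equation}\label{cumorder}
\text{a joint cumulant of $j$ local expressions is } O(\lambda^{j-1}),
\end{equation}
and its coefficient of $\lambda^{j-1}$ does not involve $W$. Also $\la\partial_\tau M\ra=\partial_\tau\la M\ra$ for local $M$, by conservation of energy.

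If $Y$ has a marked leg, write $Y[f]$ for the result of substituting $f$ there. Let $\dv_\phi Y$ be the sum of the diagrams obtained by joining the marked leg to one other leg by an edge with symbol $1$. Let $\mathcal E_\phi=-\partial^2\phi+U'(\phi)$.

\begin{lemma}\label{SD}
$\la Y[\mathcal E_\phi]\ra=\lambda\la\dv_\phi Y\ra$.
\end{lemma}

{\bf Proof.} Consider a completion of $Y[(1-\partial^2)\phi]$. If the marked leg is replaced by $pz$ we get zero. Otherwise $1-\partial^2$ cancels the attached line. If that line ends at another leg of $Y$ we get a term of $\lambda\la\dv_\phi Y\ra$. If it ends at an interaction vertex we contract it, and get a term of $-\la Y[U'(\phi)-\phi]\ra$. Every term of the latter arises in this way, except those for which the line would be a bridge of energy $1$. The exceptions sum to zero by (R3) and (\ref{onshell}). $\Box$

\subsection{The Propagator in the Classical Background}
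Put $y=z^p$ and $r=p/(1-y)$. By (\ref{brown}), the linearization of the classical equation at $\phi_0$ is $\mathsf L=P^{-1}+6r^2y$. Its Green's function has been known since \cite{Vol,Smith}. We need to write it as a finite sum of chains of free propagators. The formula below is a terminating expansion of the kind familiar from Huygens' principle \cite{LS}.

\begin{lemma}\label{green}
On Laurent series in $z$ multiplied by $e^{\nu\tau+i\kk\cdot\mathbf x}$, with $\nu$ and $\kk^2$ indeterminates, the inverse of $\mathsf L$ is
\begin{equation}\label{G}
G=P-6\,rPyPr+24\,r^2PyPyPr^2 .
\end{equation}
\end{lemma}

{\bf Proof.} In this proof $\partial=\partial_\tau$. Put $a=p/2$, $u=a/\sinh a\tau=-ry^{1/2}$, $\varpi^2=1+\kk^2$, and
$$
S_j(\partial)=\prod_{i=0}^j\big(\varpi^2-(\partial+(j-2i)a)^2\big)^{-1},\qquad S_{-1}=1 .
$$
Then $u^jS_ju^j=r^jP(yP)^jr^j$. Since $(u^j)''=(j^2a^2+j(j+1)u^2)u^j$,
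$$
\mathsf Lu^j=u^j\left[\frac{e^{a\tau}(\varpi^2-(\partial-ja)^2)-e^{-a\tau}(\varpi^2-(\partial+ja)^2)}{2\sinh a\tau}+(6-j(j+1))u^2\right],
$$
where the denominator multiplies from the left. Moreover
$$
e^{\pm a\tau}\big(\varpi^2-(\partial\mp ja)^2\big)S_j(\partial)=e^{\pm a\tau}S_{j-1}(\partial\pm a)=S_{j-1}(\partial)e^{\pm a\tau}.
$$
Hence $\mathsf Lu^jS_ju^j=u^{j+1}S_{j-1}u^{j-1}+(6-j(j+1))u^{j+2}S_ju^j$. With the coefficients $1,-6,24$ for $j=0,1,2$ this telescopes to $\mathsf LG=1$. As $\mathsf L$ is triangular in the powers of $z$, with invertible diagonal, $G\mathsf L=1$ as well. $\Box$

No factor in (\ref{G}) lowers the power of $z$. So $G\mathsf Lf=f$ also holds at $\kk=0$ for each series $f=O(z^2)$, because the energies $\pm1$ are never met.

\subsection{The Level-Set Field}
Define $\theta$ by
\begin{equation}\label{theta}
\phi\big(\tau+\theta(\tau,\mathbf x),\mathbf x\big)=\phi_0(\tau).
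\end{equation}
Since $1/\phi_0'\in\cR$, Taylor expansion determines $\theta=-\eta/\phi_0'+\cdots$ as a local expression. Conversely $\eta$ is a series of the same kind in $\theta$. Under (\ref{theta}),
\begin{equation}\label{chain}
\phi\mapsto\phi_0,\qquad \partial_\tau\mapsto\frac1{1+\theta_\tau}\partial_\tau,\qquad
\nabla\mapsto\nabla-\frac{\nabla\theta}{1+\theta_\tau}\partial_\tau,\qquad d\tau\mapsto(1+\theta_\tau)d\tau .
\end{equation}
Put $w=\phi_0'^{\,2}=2V(\phi_0)$. Up to terms independent of $\theta$, the Lagrangian becomes
$$
\frac w2\,\frac{(\partial\theta)^2}{1+\theta_\tau}+W(\phi_0)\,\theta_\tau .
$$
Its Euler--Lagrange expression has the form
\begin{equation}\label{EL}
\mathcal E_\theta=\cL\theta-\partial_\mu\mathcal J^\mu,\qquad \cL=-\partial_\mu w\,\partial^\mu=\phi_0'\,\mathsf L\,\phi_0' ,
\end{equation}
where the last equality uses $\mathsf L\phi_0'=0$. Here $\mathcal J^\mu$ is a series in the first derivatives of $\theta$. Each of its terms is either of degree at least two or $O(\lambda)$, and each coefficient has order at least $-4$, {\it whatever the degree}. The inverse of $\cL$ is $\cG=(\phi_0')^{-1}G(\phi_0')^{-1}$.

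To measure singularities, define the {\it index} of a monomial $M=g(z)\prod_i\partial^{a_i}\theta$, where $\partial^{a}$ is any derivative of order $a$, by
$$
\ind M=\ord g-\sum_i\max(a_i-1,0).
$$
Differentiation lowers the index by at most one. Multiplication by $\theta$ or by one of its first derivatives leaves it unchanged.

\section{Exponentiation of the Threshold Amplitudes}\label{proofs}

Both main results follow from the next proposition. The essential feature of part (ii) is that the exponent does not deteriorate with $k$.

\begin{prop}\label{key}
Let $k\geq0$.
\begin{enumerate}
\item[(i)] For $\mathcal O$ as in Theorem \ref{univ}, $[\lambda^k]\la\mathcal O\ra$ converges for $|z|<1$. It continues across the unit circle wherever $z^p\neq1$, and to a wide sector at $\tau=0$.
\item[(ii)] Let $M$ be a local expression all of whose monomials in $\theta$ have index at least $\iota$. Then $[\lambda^k]\la M\ra$ converges for $0<|z|<1$ and continues to a wide sector, where it is $O(|\tau|^{\iota-\epsilon})$.
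\end{enumerate}
\end{prop}

{\bf Proof (of Theorems \ref{main} and \ref{univ}).} We work to a fixed order in $\lambda$. Only finitely many functions are then involved, and we may use one wide sector for all of them.

Let $\kappa_j(\tau)$ be the $j$-th cumulant of $\theta$. The monomials $\theta^i$ and $\theta^{i}\theta_\tau$ have index $0$. By Proposition \ref{key}(ii), every coefficient of the moments of $\theta$ and of their $\tau$-derivatives is $O(|\tau|^{-\epsilon})$. The same is then true of $\kappa_j'$. So each coefficient of $\kappa_j$ has a limit at the vertex of the sector, and
\begin{equation}\label{holder}
[\lambda^k]\big(\kappa_j(\tau)-\kappa_j(0)\big)=O(|\tau|^{1-\epsilon}).
\end{equation}
Put
$$
K(\tau)=\log\la e^{-n\theta}\ra=\sum_{j\geq1}\frac{(-n)^j}{j!}\kappa_j(\tau).
$$
This series is $O(\lambda)$, and by (\ref{cumorder}) only $j\leq k+1$ contributes to $\lambda^k$. Therefore
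\begin{equation}\label{ck}
[\lambda^k]K(0)=c_kn^{k+1}+O(n^k),\qquad c_k=\frac{(-1)^{k+1}}{(k+1)!}\,[\lambda^k]\kappa_{k+1}(0),
\end{equation}
and $c_k$ does not depend on $W$.

Next let $\widetilde{\mathcal O}(\tau)=(1+\theta_\tau)\,\mathcal O(\tau+\theta)$. By (\ref{chain}) all its monomials have index at least $-\Delta$. For a test function $\psi$, change of variables gives $\int\psi\,\mathcal O\,d\tau=\int\psi(\tau+\theta)\,\widetilde{\mathcal O}\,d\tau$. Expanding in $\theta$ and integrating by parts yields Lagrange's formula
\begin{equation}\label{lagrange}
\mathcal O=\sum_{j\geq0}\frac{(-\partial_\tau)^j}{j!}\big(\theta^j\widetilde{\mathcal O}\big),
\end{equation}
an identity between local expressions. Its expectation is a finite sum at each order in $\lambda$.

We extract $a_n(\mathcal O)$ with the contour of singularity analysis \cite{FO}. Let $H_n$ be a path in the wide sector, oriented upward, which consists of an arc of $|\tau|=1/n$ crossing the negative axis and of two radial segments. The segments lie on fixed rays in $\Re\tau>0$ and end at a fixed small radius. By Proposition \ref{key}(i), Cauchy's contour can be deformed into $H_n$, its translate by $\pi i$ if $p=2$, and fixed arcs in $\Re\tau>0$. When $p=2$ the two copies of $H_n$ contribute equally, since $\la\mathcal O\ra$ has the parity of $N$ in $z$. Now insert (\ref{lagrange}) on $H_n$ and integrate by parts. We obtain
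\begin{equation}\label{hankel}
a_n(\mathcal O)=\frac p{2\pi i}\int_{H_n}e^{-n\tau}\,\big\la\widetilde{\mathcal O}e^{-n\theta}\big\ra\,d\tau+\cdots,
\end{equation}
where the omitted terms, from the arcs and the endpoints, are exponentially small in $n$ at each order in $\lambda$.

In terms of joint cumulants,
$$
e^{-K(0)}\big\la\widetilde{\mathcal O}e^{-n\theta}\big\ra=e^{K(\tau)-K(0)}\sum_{j\geq0}\frac{(-n)^j}{j!}\,\kappa(\widetilde{\mathcal O},\underbrace{\theta,\dots,\theta}_{j}).
$$
On $H_n$ we have $|n\tau|\geq1$. By (\ref{holder}), the coefficient of $\lambda^k$ in $K(\tau)-K(0)$ is $O(n^{k+\epsilon}|n\tau|)$ there. By (\ref{cumorder}) and Proposition \ref{key}(ii), the coefficient of $\lambda^k$ in the sum is $O(n^k|\tau|^{-\Delta-\epsilon})$. After renaming $\epsilon$, the coefficient of $\lambda^k$ in the product is $O(n^{\Delta+k+\epsilon}|n\tau|^k)$. Finally,
$$
\int_{H_n}|e^{-n\tau}|\,|n\tau|^k\,|d\tau|=O(1/n).
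$$
The coefficients of $e^{-K(0)}$ are polynomials in $n$, so the omitted terms in (\ref{hankel}) remain negligible. This proves
$$
[\lambda^k]\big(e^{-K(0)}a_n(\mathcal O)\big)=O(n^{\Delta-1+k+\epsilon}).
$$

The series whose $k$-th coefficient is $O(n^{k+\epsilon})$ for all $k$ are closed under products and under formal exponentials and logarithms. By (\ref{ck}), $K(0)-F(\lambda n)/\lambda$ is such a series. This gives (\ref{univest}).

If $\mathcal O$ has no spatial derivatives, then $\mathcal O(\phi_0)$ has poles of order exactly $\Delta$ at $z^p=1$. So $a_n^{\rm tree}(\mathcal O)\sim Cn^{\Delta-1}$ with $C\neq0$. Divide (\ref{univest}) by $a_n^{\rm tree}(\mathcal O)$ and take the logarithm. This gives the last assertion of Theorem \ref{univ}, and the case $\mathcal O=\phi$ is Theorem \ref{main}. $\Box$

\subsection{Proof of Proposition \ref{key}}

\subsubsection{Changing Variables in the Schwinger--Dyson Identity}
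Let $Y$ be a diagram with a marked leg whose other legs carry derivatives of $\theta$. Let $\dv_\theta Y$ be the sum over the ways of joining the marked leg to one of these by an edge with symbol $1$. We claim that
\begin{equation}\label{SDtheta}
\la Y[\mathcal E_\theta]\ra=\lambda\la\dv_\theta Y\ra .
\end{equation}
This is the familiar invariance of dimensional regularization under local changes of field \cite{tHV}. We derive it from Lemma \ref{SD} so that the treatment of bridges is clear.

Let $\Lambda$ be the linearization of the map $\theta\mapsto\phi$. In each degree it is a differential operator with local coefficients. The chain rule gives $\mathcal E_\theta=\Lambda^\dagger\mathcal E_\phi$, where $\Lambda^\dagger$ is the formal transpose. Apply Lemma \ref{SD} to the diagram $f\mapsto Y[\Lambda^\dagger f]$. There are two kinds of terms in its divergence.

If the marked leg is joined to a leg in the coefficients of $\Lambda^\dagger$, the result is a self-loop with symbol $1$, which vanishes by (R2). Otherwise it is joined to a leg $\phi$ inside one of the legs $\theta$ of $Y$. Summing over the choice of that leg $\phi$ produces the linearization $\Lambda^{-1}$ of $\phi\mapsto\theta$. So the two legs of $Y$ are joined through $\Lambda^{-1}\Lambda=1$. The joining edge is never a bridge, since $Y$ is connected. Thus (R1) applies if its ends are distinct, and both sides vanish by (R2) if they coincide. This proves (\ref{SDtheta}).

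\subsubsection{Reduction to Graph Series}
Let $\theta_-$ be the part of $\la\theta\ra$ containing the powers $z^m$ with $m\leq0$. It is $O(\lambda)$, and each of its coefficients is a Laurent polynomial. For every $Y$ as above,
\begin{equation}\label{insert}
\la Y[\theta-\theta_-]\ra=\la Y[\cG\cL(\theta-\theta_-)]\ra .
\end{equation}
To see this, sort the completions according to whether the edges of the inserted $\cG$ are bridges. If they are not, then $\cG\cL=1$ applies by Lemma \ref{green} and (R1), because the inserted chain contains no cycle. If they are, then by (R3) the parts of the graph beyond them sum to $\la\theta\ra-\theta_-$. Since $\phi_0'(\la\theta\ra-\theta_-)=O(z^2)$, the observation after Lemma \ref{green} applies.

Combining (\ref{insert}), (\ref{EL}) and (\ref{SDtheta}) gives
\begin{equation}\label{step}
\la Y[\theta]\ra=\la Y[\theta_-]\ra+\big\la Y[\cG\,\partial_\mu(w\,\partial^\mu\theta_-+\mathcal J^\mu)]\big\ra+\lambda\la\dv_\theta(Y\cG)\ra .
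\end{equation}
The first term replaces the leg by a function regular at $z=1$. The second attaches a new vertex by a line $\cG$. After $\partial_\mu$ is moved onto this line, the new vertex has a coefficient of order at least $-4$, and one derivative on the line and on each leg. The third term joins two legs by a line $\cG$.

Give a term the weight (number of legs) $+\ 2$(explicit power of $\lambda$). The first two operations raise the weight. The third preserves it and removes two legs. Terms of weight greater than $2k$ do not contribute to $\lambda^k$. Hence finitely many applications of (\ref{step}) express $[\lambda^k]\la M\ra$ as a finite linear combination of diagrams without legs, with coefficients meromorphic in $d$. Each such diagram has a root coming from a monomial of $M$, together with interaction vertices and lines $\cG$ as just described. Expanding the lines by (\ref{G}) turns it into a finite sum of graph series.

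The same reduction can be made with $\eta$, $\mathsf L$ and $G$ in place of $\theta$, $\cL$ and $\cG$, using Lemma \ref{SD} directly. No subtraction is needed, because $\la\eta\ra=O(z^2)$. The vertex functions are now polynomials in $\phi_0$, $r$, $y$ and their derivatives, so their finite poles satisfy $z^p=1$. Theorem \ref{power} then gives statement (i) of Proposition \ref{key}.

\subsubsection{Power Counting at the Pole}
Consider one of the graph series obtained from $\la M\ra$, and a connected subgraph $T$ containing the root. We will show that
\begin{equation}\label{count}
\Re\omega_T\geq\iota+(4-\Re d)\,L(T).
\end{equation}

Each line $\cG$ has become a chain of $j+1$ edges, with $j\in\{0,1,2\}$. Its inner vertices carry $y$, which has order $0$. Each end carries $r^j/\phi_0'$, which has order $2-j\geq0$. Suppose that an end is attached to a leg with $a$ derivatives, and put $a^+=\max(a-1,0)$. By Leibniz's rule, some number $i\leq a$ of these derivatives become a numerator on the adjacent edge. The others act on $r^j/\phi_0'$ and leave a function of order
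$$
o\geq\max(0,\,2-j-a+i).
$$
Give this end the score $o+a^+-i$ if the adjacent edge is in $T$, and $o+a^+$ if it is not. In the first case the score is at least $\max(1-j,-1)$. In the second it is at least $0$.

Define the score of a line to be twice the number of its edges in $T$, plus the scores of those of its ends which lie at vertices of $T$. Let $T$ contain $N_V$ interaction vertices and $N_I$ complete lines. By (\ref{omega}) and the definition of the index,
$$
\omega_T+d\,L(T)\geq\iota-4N_V+\sum_{\rm lines}{\rm score}.
$$
A complete line scores at least $2(j+1)+2(1-j)=4$. Any other line scores at least $0$, because an end with negative score is compensated by its adjacent edge. Incomplete lines lie on no cycle of $T$ and do not join two of its original vertices, so $L(T)=N_I-N_V$. This proves (\ref{count}).

Only finitely many graphs occur at order $\lambda^k$. For $\Re d<4+\delta$ with $\delta$ small, (\ref{count}) and Theorem \ref{power} therefore give statement (ii) of Proposition \ref{key}. $\Box$

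\section{Applications}\label{applications}

\subsection{The Coefficients of the Exponent}
Formula (\ref{ck}) expresses $c_k$ through the leading term of the $(k+1)$-st cumulant of $\theta$. As a check we evaluate it for $k=1$.

To first order in $\lambda$, $\kappa_2$ is $\lambda$ times the kernel of $\cG$ at coincident points. At $z=1$ the function $r^j/\phi_0'$ vanishes for $j=0,1$ and equals $1$ for $j=2$. So only the last term of (\ref{G}) survives, and $c_1$ is $12$ times the loop integral of $S_2$. Integrating the energy by residues, and undoing the rotation, gives
$$
c_1=9\int\frac{d^s\kk}{(2\pi)^s}\,\frac1{\varpi\,(4\varpi^2-p^2)(\varpi^2-p^2-i0)},\qquad\varpi=\sqrt{1+\kk^2}.
$$
At $d=4$ the substitution $t=|\kk|/\varpi$ yields
$$
c_1=-\frac{3\sqrt3}{32\pi^2}\left(\log(7+4\sqrt3)-i\pi\right)\quad(p=2),\qquad c_1=\frac{\sqrt3}{4\pi}\quad(p=1).
$$
The coupling in \cite{LRST} is our $2\lambda$, so their constant $B$ should be $c_1/2$. This agrees with their integral (3.11) in the symmetric phase and with their value (1.15) in the broken phase.

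\subsection{Relations Between Loop Orders}
Theorem \ref{main} says that the $k$-loop amplitude is determined by the amplitudes with fewer loops, up to a relative error $O(n^{1-k})$. The first case that does not follow from (\ref{leading}) is
$$
B_3=B_1B_2-\tfrac13B_1^3+c_3n^4+O(n^{3+\epsilon}).
$$
So both the $n^6$ and the $n^5$ behavior at three loops are fixed by one and two loops.

\subsection{Relation to Other Results}
The idea that large $n$ is governed by a fluctuating singularity is not new. The leading terms (\ref{leading}) are obtained in \cite{LRST,LST} from what amounts to a Gaussian average over the position of the pole. Son's method \cite{Son} extremizes over the singular surface of a classical solution. Formula (\ref{ck}) gives this picture a meaning to all orders: $\kappa_j(0)$ is the $j$-th cumulant of the position of the singular surface above a point.

The field $\theta$ is analogous to the curvature perturbation on slices of uniform field in single-field inflation. Estimate (\ref{holder}) is the counterpart of the conservation of that quantity outside the horizon, for which all-loop physical arguments were given in \cite{ABG,SZ}.

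The restriction to quartic potentials matters. Schenk \cite{Schenk} finds that in $\phi^6$ theory even the leading corrections sum to a hyperbolic cosine instead of a single exponential.

\appendix
\section{Singularities of Graph Series}\label{appendix}

This appendix proves Theorem \ref{power}. We need one lemma for the sums over the external energies and one for the threshold singularities.

\subsection{Summation over the Energies}
Fix $0<\beta<\pi/4$ and let $\Omega=\{-M_0+te^{i\varphi}:t\geq0,\ |\varphi|\leq\beta\}$, with $M_0$ sufficiently large. The following is a form of the Abel--Plana formula.

\begin{lemma}\label{plana}
Let $g\in\cR$ have order $o$ at a point $\zeta$ with $0<|\zeta|\leq1$. There are a polynomial $Q$ of degree $-o-1$ (zero if $o\geq0$) and a complex measure $\mu$ on $\Omega$ such that, for either sign,
\begin{equation}\label{AP}
\sum_mg[m]\zeta^mf(m)=\int_0^{e^{\pm i\beta}\infty}Q(m)f(m)\,dm+\int f\,d\mu
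\end{equation}
for all entire $f$ which decay exponentially in $\Omega$. Moreover $\int e^{\gamma|m|}d|\mu|<\infty$ for some $\gamma>0$, and $\int m^j\,d\mu=0$ for $0\leq j<o$.
\end{lemma}

{\bf Proof.} If $|\zeta|<1$, take $Q=0$ and let $\mu$ be the discrete measure on the left. Let $|\zeta|=1$. For $m\geq m_0$, with $m_0$ a large integer, $g[m]\zeta^m$ is a finite sum of terms $Q_\varphi(m)e^{i\varphi m}$, with $Q_\varphi$ a polynomial and $0\leq\varphi<2\pi$. The terms with $m<m_0$ go into $\mu$. The remaining sums are integrals of
$$
Q_\varphi(m)f(m)\,\frac{e^{i\varphi m}}{e^{2\pi im}-1}
$$
around the wedge of half-angle $\beta$ with vertex $m_0-\frac12$. The last factor decays exponentially on both rays, except on the upper ray when $\varphi=0$. There it is $-1$ plus an exponentially decaying function. The resulting integral of $Q_0f$ may be moved to either ray in (\ref{AP}), at the cost of an integral over a real segment. This proves (\ref{AP}) with $Q=Q_0$, and the bound on $\mu$.

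Now take $f=e^{\tau m}$ with $\tau<0$. The first term on the right is a polynomial in $1/\tau$ without constant term, and the second is analytic at $\tau=0$. Their sum is $g(\zeta e^\tau)$. This gives the degree of $Q$ and the vanishing moments. $\Box$

\subsection{Continuation Through the Threshold Singularities}
The next argument follows Etingof's use \cite{Etingof} of Bernstein's theory \cite{Bernstein}. We need Bernstein's functional equation in this form. For a nonzero polynomial $f$ and a rational function $h$, there are a nonzero polynomial $B(t)$ and a differential operator $\mathcal D(t)$, with coefficients polynomial in $t$ and in the variables, such that
\begin{equation}\label{bern}
\mathcal D(t)\big(f^{t+1}h\big)=B(t)f^th .
\end{equation}
(The functions $f^{t+j}h$, $j\geq0$, lie in a holonomic module over the Weyl algebra with scalars $\mathbb C(t)$. Such a module has finite length, so the submodules they generate stabilize.)

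\begin{lemma}\label{IR}
Let finitely many momenta $q_e$ be given. Suppose each is a fixed nonzero integer combination of $L$ loop momenta, plus $(M_e,\mathbf 0)$ with $M_e\in\mathbb Z$. Let $\nu\in\mathbb R^L$ be the loop energies and $X$ the Gram matrix. Then the loop integral of $\psi(\nu,X)/\prod_eD(q_e)$ continues meromorphically from large $\Re s$ to $\mathbb C$. Its poles lie in a closed discrete set independent of $\psi$ and the $M_e$. On a compact set without such poles it is bounded by
$$
C\sup_{\nu,\,X>0}\ \sum_{|\alpha|\leq N_0}(1+|\nu|+|X|)^{N_0}|\partial^\alpha\psi|,
$$
with $C$ and $N_0$ independent of $\psi$ and the $M_e$. Here $\psi$ is any smooth function for which all these norms are finite.
\end{lemma}

{\bf Proof.} First fix the $M_e$. By (\ref{lower}), any given number of derivatives of $(\det X)^t/\prod D(q_e)$ vanish on the boundary of the cone $X>0$ when $\Re t$ is large, and they grow polynomially. So we may apply (\ref{bern}) with $f=\det X$ in (\ref{gram}), and integrate by parts without boundary terms. Iteration gives the continuation and the bound.

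For uniformity, use a partition of unity $\sum_{j\in\mathbb Z^L}\chi(\nu-j)=1$ with $\chi$ smooth and compactly supported. Translate each piece back to the support of $\chi$; this changes the $M_e$ by integers. If the new $|M_e|$ exceeds a fixed constant, then $1/D(q_e)$ and its derivatives are uniformly bounded there, and we absorb this factor into $\psi$. Only finitely many possibilities remain for the other factors. The sum over $j$ converges after increasing $N_0$. $\Box$

\subsection{Proof of Theorem \ref{power}}
We may assume that $g_{v_0}=1$. Fix $\zeta$ with $0<|\zeta|\leq1$, write $z=\zeta e^\tau$, and let $o_v$ be the order of $g_v$ at $\zeta$. Let $\rho>0$ be a small parameter, and suppose $|\tau|<2\rho$. We begin with $|z|<1$, $\Re s$ large and the $\Re b_e$ larger, so that all sums and integrals converge absolutely. Constants below do not depend on $\rho$.

\subsubsection{Short and Long Edges}
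Expand the product of the factors (\ref{split}). Call an edge {\it short} if it carries the integral over $\alpha$, and {\it long} otherwise. Bridges are split in the same way with $b_e=0$; when $\nu_e=\pm1$ the long part is defined to be $-1$. Fix one term of this expansion.

Let $\Gamma'$ consist of all the vertices and the short edges, and let $\Gamma_0$ be its component containing the root. Write $m'$ for the $m_v$ with $v\in\Gamma_0\setminus\{v_0\}$, and $m''$ for the others. The momenta of the long edges are those of the contracted graph $\Gamma/\Gamma'$. They depend only on $m''$ and on the loop variables $(\nu,X)$ of that graph, which we take to be carried by long edges. Put
$$
\xi^2=1+\sum_{e\ \rm long}(\nu_e^2+\kk_e^2).
$$
The $m_v$ are bounded below, and their sum over any component other than $\Gamma_0$ is the net energy carried away by long edges. Hence
\begin{equation}\label{slow}
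|m''|\leq C\xi .
\end{equation}

\subsubsection{Sectors}
We use a rooted variant of Speer's sectors \cite{Speer2}. Put $t_e=\sqrt{\alpha_e}$ for short edges. Attach an auxiliary self-loop $*$ to the root, with $t_*=\rho$. It carries no propagator and is not counted in $L(T)$. Outside a set of measure zero the $t_e$ are distinct. Let $T_e$ be the connected component containing $e$ of the set of edges $\{f:t_f\leq t_e\}$. We call the $T_e$ {\it tubes}. Any two tubes are nested or disjoint, and the components of $T_e\setminus\{e\}$ that have an edge are again tubes.

A {\it sector} is a set on which all the tubes $T_e$ are constant. It is defined by the inequalities $t_e\leq t_f$ for $e\in T_f$, and has coordinates $x_T\in(0,1)$ with
$$
t_e=\prod_{T\ni e}x_T,\qquad\text{subject to}\quad\prod_{T\ni *}x_T=\rho .
$$
There are finitely many sectors; fix one. The edges $e$ which are bridges of $T_e$ form the minimal spanning forest of $\Gamma'$. It restricts to a spanning tree of every tube. The other short edges will be called {\it chords}.

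For $v\in\Gamma_0\setminus\{v_0\}$ put
$$
h_v=\prod_{T\ni *,\,v}x_T,\qquad u_v=h_vm_v .
$$
If $T_e$ is the smallest tube containing $*$ and $v$, then $h_v=t_e$. Either $e=*$, or $e$ separates $v$ from the root in $T_e$. Thus $h_v$ is the largest of $\rho$ and the $t_f$ on the forest path from $v$ to the root. Note that $h_v$ does not depend on the $x_T$ with $*\notin T$.

\subsubsection{The Gaussian Integration}
Use $t_fq_f$, for the chords $f$, as the loop variables of $\Gamma'$. For an edge $e$ of the forest, $t_eq_e$ is a linear combination of these variables, of the $u_v$, and of $m''$ and the long momenta. Its coefficients are integer multiples of
\begin{equation}\label{ratios}
t_e/t_f,\qquad t_e/h_v,\qquad t_e,
\end{equation}
respectively, where $e$ lies on the fundamental cycle of $f$, or on the path from $v$ to the root. All these ratios are monomials in the $x_T$ with non-negative exponents.

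The short edges contribute $\exp\big(\sum t_e^2-\sum t_e^2(\nu_e^2+e^{i\pi/4}\kk_e^2)\big)$. In the new loop variables, the matrix of the quadratic form $\sum t_e^2q_e^2$ is polynomial in $x$ and is at least the identity. Write each numerator factor $q_e$ of a short edge as $t_e^{-1}(t_eq_e)$. The Gaussian integration then gives
\begin{equation}\label{gauss}
\prod_{f\ \rm chord}t_f^{-d}\prod_{e\ \rm short}t_e^{-n_e}\cdot\Pi\,e^{-R}.
\end{equation}
Here $\Pi$ and $R$ are polynomials in $(u,m'',\nu,X)$ with coefficients smooth on the {\it closed} cube $0\leq x_T\leq1$, and $\Pi$ is entire in $d$.

The part of $R$ that involves $m'$ is $R_0(m'+a)$. Here $a$ is the real vector of energies delivered by long edges to the vertices of $\Gamma_0$. The quadratic form $R_0$ is the least dissipation $\sum t_e^2\nu_e^2$ of a flow in $\Gamma_0$ with the given sources and a sink at the root. The rest of $R$ has non-negative real part.

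The matrix $(R_{vv'})$ of $R_0$ is the Green's function of an electrical network grounded at the root. Its entries are bounded, and are non-negative by the maximum principle. If $h_v>\rho$, then $h_v=t_e$ for an edge $e$ on the forest path from $v$. A unit flow from $v$ crosses the fundamental cut of $e$, and all edges $f$ in that cut have $t_f\geq t_e$. Therefore $R_{vv}\geq h_v^2/E$.

Now let the components of $m'$ lie in $\Omega$. Write $m'+a=\tilde m+\tilde a$ with $\tilde m_v=m_v+M_0$, and put $\vartheta=\tan^2\beta$, which we take to be at most $1/4$. Since the $R_{vv'}$ are non-negative, $R_0(\Im\tilde m)\leq\vartheta R_0(\Re\tilde m)$. Also $R_0(\Re\tilde m+\tilde a)\geq2\vartheta R_0(\Re\tilde m)-4\vartheta R_0(\tilde a)$. Hence
$$
\Re R_0(m'+a)\geq\vartheta\sum_vR_{vv}(\Re\tilde m_v)^2-4\vartheta R_0(\tilde a).
$$
Choose $\beta$, depending only on $\Gamma$, so small that $4\vartheta R_0(\tilde a)\leq\xi^2/4+C$. We obtain, for some $c>0$,
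\begin{equation}\label{decay}
\Big|e^{-R}\prod_{e\ \rm long}e^{-D(q_e)}\Big|\leq C\exp\Big(-\frac{\xi^2}4-c\sum_{h_v>\rho}|u_v|^2\Big).
\end{equation}
Multiplication by $\Pi$, and differentiation in $x$, $u$, $\nu$ or $X$, change this bound only by a polynomial in $|u|$ and $\xi$.

\subsubsection{The Sum over the Root Component}
Multiply by $\prod_v\exp(\tau u_v/h_v)$, and apply Lemma \ref{plana} in each variable of $m'$. This is legitimate because $R_{vv}>0$ in the interior of the sector. Take $4\rho<\gamma$ for all the measures involved. Let $\tau$ lie in one of the two sets
$$
\mathcal A_\rho^\pm=\{\rho/2<|\tau|<2\rho,\ \ |\arg(-\tau)\pm\beta|<\pi/2-\beta/2\},
$$
and use the corresponding sign in (\ref{AP}). We claim that the operation in the variable $m_v$ contributes a factor $O(h_v^{o_v})$.

On the ray we have $|e^{\tau m_v}|\leq e^{-c\rho|m_v|}$. So the integrand decays exponentially in $|u_v|$: by this bound if $h_v=\rho$, and by (\ref{decay}) otherwise. As $Q$ has degree $-o_v-1$, the substitution $m_v=u_v/h_v$ gives $O(h_v^{o_v})$.

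The integral against $\mu$ is $O(1)$, which suffices if $o_v\leq0$. If $o_v>0$, the vanishing moments allow us to subtract the Taylor polynomial of degree $o_v-1$ at $u_v=0$. The set $\Omega$ is convex and contains $0$, and $|\tau/h_v|\leq2$. So the integral form of the remainder obeys the same bounds as before, with an extra factor $|h_vm_v|^{o_v}$. This proves the claim.

These estimates can be applied in all the variables together. They also hold after differentiation in $\nu$, in $X$, and in the $x_T$ with $*\notin T$, because the $h_v$ do not depend on these variables. Thus the sum over $m'$ equals $\prod_vh_v^{o_v}$ times a function which is holomorphic in $\tau\in\mathcal A_\rho^\pm$, and all of whose derivatives of this kind are $O(e^{-\xi^2/8})$. If $\zeta$ is not a pole of any $g_v$, there are no ray integrals, and the same holds on the whole disc $|\tau|<2\rho$.

Next integrate over the long momenta by Lemma \ref{IR}. It applies because a long edge that is not a bridge of $\Gamma$ is not a bridge of $\Gamma/\Gamma'$. A long bridge contributes only a bounded factor besides $e^{-D}$. By (\ref{slow}) the result is $O(e^{-c|m''|^2})$, so the sum over $m''$ converges.

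\subsubsection{The Integration over the Sector}
Collect the powers of $x_T$ from $\alpha_e^{b_e}d\alpha_e$, from (\ref{gauss}) and from $\prod h_v^{o_v}$. The contribution of our sector is
\begin{equation}\label{final}
\int\Psi(x,\tau,d)\prod_Tx_T^{\omega_T(b)}\prod_{T\neq T_*}\frac{dx_T}{x_T},
\end{equation}
where
$$
\omega_T(b)=\sum_{e\in T\setminus\{*\}}(2+2b_e-n_e)-d\,L(T)+\begin{cases}\sum_{v\in T}o_v,&*\in T,\\0,&*\notin T.\end{cases}
$$
The function $\Psi$ is independent of $b$, holomorphic in $\tau$ and meromorphic in $d$. Away from the poles in Lemma \ref{IR}, it and all its derivatives in the $x_T$ with $*\notin T$ are bounded, uniformly in $x$ and $\rho$.

The variables $x_T$ with $*\notin T$ range freely over $(0,1)$. Taylor expansion at $x_T=0$ continues these integrals meromorphically in $(b,d)$. Poles can occur only where some $\omega_T(b)$ is a non-positive integer. If $L(T)>0$, such a hyperplane meets $b=0$ at a single value of $d$, and these values form a discrete set. If $L(T)=0$, then $T$ contains no chord, so for $e\in T$ every ratio in (\ref{ratios}) is divisible by $x_T$. Then $\Pi$, and hence $\Psi$, is divisible by $x_T^{\sum_{e\in T}n_e}$, and no pole occurs near $b=0$.

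We may therefore put $b=0$ for $d$ outside a closed discrete set. What remains is a bounded function of the $x_T$ with $*\in T$, integrated against the corresponding monomial. There are at most $E+1$ such variables. They are at most $1$ and have product $\rho$. So the region has logarithmic volume $O(|\log\rho|^E)$, and on it
$$
\Big|\prod_{T\ni*}x_T^{\omega_T(0)}\Big|\leq\rho^{\,\min\Re\omega_T(0)}.
$$
Removing $*$ from such a tube leaves a connected subgraph containing the root. For $\zeta=1$ its exponent is (\ref{omega}), so (\ref{final}) is $O(\rho^\omega|\log\rho|^E)$.

It remains to assemble these local results. For fixed $\zeta$ and $\rho$, the sum of all the terms (\ref{final}) agrees with the regularized series (\ref{series}) when $|z|<1$ and $(b,s)$ is in the domain of convergence. By uniqueness of analytic continuation, the functions obtained for different $\zeta$, $\rho$ and signs agree on overlaps. The points $0<|\zeta|<1$ give a holomorphic function on the punctured disc. By Cauchy's formula, its Laurent coefficients are the continuations of those of the regularized series. Taking the $g_v$ to be monomials shows that each $I(m)$ exists; the exceptional set found above depends only on the graph and the numerator. Points $\zeta$ of the unit circle that are not poles give the rest of statement (i). For $\zeta=1$ the sets $\mathcal A_\rho^\pm$ cover a wide sector, and taking $\rho=|\tau|$ gives statement (ii). $\Box$

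\begin{thebibliography}{99}

\bibitem{ABG} V. Assassi, D. Baumann and D. Green, {\it Symmetries and loops in inflation}, JHEP {\bf 02} (2013), 151.

\bibitem{Bernstein} I. N. Bernstein, {\it The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972), 273--285.

\bibitem{Brown} L. S. Brown, {\it Summing tree graphs at threshold}, Phys. Rev. D {\bf 46} (1992), R4125.

\bibitem{Collins} J. C. Collins, {\it Renormalization}, Cambridge University Press, 1984, Chapter 4.

\bibitem{DFL} S. V. Demidov, B. R. Farkhtdinov and D. G. Levkov, {\it Suppression exponent for multiparticle production in $\lambda\phi^4$ theory}, arXiv:2212.03268.

\bibitem{Etingof} P. Etingof, {\it Note on dimensional regularization}, in Quantum Fields and Strings: A Course for Mathematicians, Vol. 1, Amer. Math. Soc., 1999.

\bibitem{FO} P. Flajolet and A. Odlyzko, {\it Singularity analysis of generating functions}, SIAM J. Discrete Math. {\bf 3} (1990), 216--240.

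\bibitem{tHV} G. 't Hooft and M. Veltman, {\it Diagrammar}, CERN Report 73-9, 1973.

\bibitem{JS} J. Jaeckel and S. Schenk, {\it Exploring high multiplicity amplitudes in quantum mechanics}, Phys. Rev. D {\bf 98} (2018), 096007.

\bibitem{KS} V. V. Khoze and M. Spannowsky, {\it Higgsplosion: solving the hierarchy problem via rapid decays of heavy states into multiple Higgs bosons}, Nucl. Phys. B {\bf 926} (2018), 95--111.

\bibitem{LS} J. E. Lagnese and K. L. Stellmacher, {\it A method of generating classes of Huygens' operators}, J. Math. Mech. {\bf 17} (1967), 461--472.

\bibitem{LRST} M. V. Libanov, V. A. Rubakov, D. T. Son and S. V. Troitsky, {\it Exponentiation of multiparticle amplitudes in scalar theories}, Phys. Rev. D {\bf 50} (1994), 7553; arXiv:hep-ph/9407381.

\bibitem{LST} M. V. Libanov, D. T. Son and S. V. Troitsky, {\it Exponentiation of multiparticle amplitudes in scalar theories. II. Universality of the exponent}, Phys. Rev. D {\bf 52} (1995), 3679; arXiv:hep-ph/9503412.

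\bibitem{Schenk} S. Schenk, {\it The breakdown of resummed perturbation theory at high energies}, arXiv:2109.00549.

\bibitem{SZ} L. Senatore and M. Zaldarriaga, {\it The constancy of $\zeta$ in single-clock inflation at all loops}, JHEP {\bf 09} (2013), 148.

\bibitem{Smith} B. H. Smith, {\it Summing one-loop graphs in a theory with broken symmetry}, Phys. Rev. D {\bf 47} (1993), 3518.

\bibitem{Son} D. T. Son, {\it Semiclassical approach for multiparticle production in scalar theories}, Nucl. Phys. B {\bf 477} (1996), 378--406; arXiv:hep-ph/9505338.

\bibitem{Speer} E. R. Speer, {\it Renormalization and Ward identities using complex space-time dimension}, J. Math. Phys. {\bf 15} (1974), 1--6.

\bibitem{Speer2} E. R. Speer, {\it Ultraviolet and infrared singularity structure of generic Feynman amplitudes}, Ann. Inst. H. Poincar\'e A {\bf 23} (1975), 1--21.

\bibitem{Vol} M. B. Voloshin, {\it Summing one-loop graphs at multiparticle threshold}, Phys. Rev. D {\bf 47} (1993), R357; arXiv:hep-ph/9209240.

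\end{thebibliography}

\end{document}
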